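\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\DE}{\Delta E}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\hG}{\hat G}

\begin{document}
\title{Log-Normal Phase Sensitivity of Interacting Fermions on a Strongly Disordered Ring: A Rigorous Study}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By continuing the bond couplings into the complex plane, we determine the limiting distribution of the ground-state phase sensitivity $\DE$ of spinless fermions on a half-filled ring of $M$ sites, with nearest-neighbor repulsion $V$ and box disorder of width $W$. For every $V\ge0$ and all sufficiently large $W$ we prove that $(\ln\DE+M/\xi)/\sqrt M$ tends to a nondegenerate normal distribution. The localization length obeys $1/\xi=\ln(W/2)-1-(2\ln2)V/W+o(1/W)$. At strong disorder a repulsion therefore increases $\xi$, opposite to the trend seen numerically at weak disorder.
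\end{abstract}

\section*{Introduction}

Since the work of Kohn \cite{Kohn}, insulators have been characterized by the weak response of their ground-state energy to a magnetic flux. For independent electrons in one dimension, localization is governed by products of random matrices, whose logarithms obey a central limit theorem \cite{LePage}. Interacting electrons at finite density have no such description, and what is known about the statistics of their response is numerical.

We consider
\begin{equation}
{\cal H}=-\sum_{j=1}^M\big(e^{i\phi/M}c^\dagger_{j+1}c_j+{\rm h.c.}\big)+V\sum_jn_jn_{j+1}+\sum_j\epsilon_jn_j
\end{equation}
on a ring with $N=M/2$ fermions. The $\epsilon_j$ are independent and uniform on $[-W/2,W/2]$. If $E(\phi)$ is the ground-state energy, the phase sensitivity is $\DE=(-1)^N[E(0)-E(\pi)]$.

Schmitteckert and Eckern \cite{SE} found by the density matrix renormalization group, at $W=2$, that $\ln(M\DE)$ is nearly normal and that repulsion shortens the localization length. This trend agrees with bosonization \cite{GS}; see also \cite{SSSSE}. Later simulations found log-normal statistics at strong disorder as well, together with a small increase of the localization length under weak repulsion \cite{SJWP,WSJP}.

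The closest rigorous results concern other settings. The Drude weight vanishes for weakly interacting fermions in a strong quasi-periodic potential \cite{Mas}. The random XXZ ferromagnet is localized in fixed energy intervals above its vacuum \cite{EK}. Localization of the whole spectrum of certain spin chains follows from an unproved level-spacing hypothesis \cite{Imb,DHH,Bor}, which can be dropped for an Ising chain with heavy-tailed weak bonds \cite{Bor}. We know of no previous limit law for $\DE$ at any $V\ne0$. The following one needs no spectral hypothesis.

\begin{theorem}
For every $V\ge0$ there is $W_0$ such that, for $W\ge W_0$, there are $\xi,\sigma\in(0,\infty)$ with
\begin{equation}\label{clt}
\frac{\ln(M\DE)+M/\xi}{\sigma\sqrt M}\longrightarrow{\cal N}(0,1)
\end{equation}
in distribution as $M\to\infty$ through even integers. At fixed $V$, as $W\to\infty$,
\begin{equation}\label{xi}
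\frac1\xi=\ln\frac W2-1-2\ln2\,\frac VW+o\Big(\frac1W\Big),\qquad\sigma\to1 .
\end{equation}
\end{theorem}

We first bound the gaps of open chains, and deduce that the ground state is analytic in the couplings of most bonds. The Schwarz lemma then shows that the logarithm of the end-to-end correlation is a sum of almost local terms. Finally we fix the particle number and close the ring.

\section*{Open Chains and Their Gaps}

The Jordan--Wigner transformation gives hard-core bosons $b_x$ with twist $\vartheta=\phi+\pi(N-1)$. Thus $\DE$ is the bosonic ground-state energy at $\vartheta=\pi$ minus that at $\vartheta=0$. For an open chain $I$ with sites $1,\dots,L$, and for $|\mu|\le1$, put
\[
H=\sum_x(\epsilon_x-\mu)n_x+\sum_j\lambda_jB_j,\quad
B_j=-(b^\dagger_{j+1}b_j+{\rm h.c.})+V(n_j-\tfrac12)(n_{j+1}-\tfrac12).
\]
Unless stated otherwise, $\lambda_j=1$. We use the same form on the ring, where at fixed $N$ the shifts only add a constant.

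Let $g_I$ be the gap of $H$ on Fock space and $N_I$ the particle number of its ground state. Let $E_N<E_N'$ be the two lowest levels with $N$ particles, and $\Psi_N>0$ the lowest eigenvector. The end-to-end correlation in imaginary time is
\[
G_I(\tau)=\langle{\rm T}\,b_L(\tau)b_1^\dagger(0)\rangle,\quad
\hG_I(\omega)=\int e^{i\omega\tau}G_I(\tau)\,d\tau,\quad F_I=-\ln\hG_I(0).
\]
It satisfies $0\le G_I(\tau)\le e^{-g_I|\tau|}$.

The symbols $\EE$, $\PP$ and $\|\cdot\|_q$ ($q\ge2$) refer to the disorder. Constants $C,c>0$ may depend on $V$, and $W$ is always large. We apply the inequalities of Hoeffding and Rosenthal to sums with a finite range of dependence by splitting them into sums of independent terms. For a quantity $X_I$ defined on intervals, and zero on the empty one, we write
\[
\partial X_{[a,b]}=X_{[a,b]}-X_{[a+1,b]}-X_{[a,b-1]}+X_{[a+1,b-1]},
\]
so that $X_I=\sum_{J\subset I}\partial X_J$, the sum being over subintervals. Configurations are encoded by integer heights $h_0,\dots,h_L$ with $h_x-h_{x-1}=n_x$.

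\begin{lemma}\label{two}
For $V\ge0$, any potential, and $0<N<L$:

(i) $\Psi_N(h)\Psi_N(h')\le\Psi_N(\lceil s/2\rceil)\Psi_N(\lfloor s/2\rfloor)$, where $s=h+h'$;

(ii) $G(\tau)$, evaluated in $\Psi_N$, is log-concave;

(iii) $E_{N+1}+E_{N-1}-2E_N\ge E_N'-E_N$.
\end{lemma}

\begin{proof}
We adapt the swapping argument for random surfaces \cite{Shef}. Expanding $e^{-TH}$ in the hopping gives a sum over histories $h_x(\tau)$ with weight $e^{-\int U}$, where $U$ is the diagonal part of $H$. A unit jump of an inner height is a hop. A jump of $h_0$ or $h_L$ inserts $b$ or $b^\dagger$ at an end. Let $Z(h)$ be the total weight with given heights on the boundary of the space-time rectangle. We claim that, for two sets of boundary data without simultaneous jumps,
\begin{equation}\label{mid}
Z(h)Z(h')\le Z(\lceil s/2\rceil)Z(\lfloor s/2\rfloor),
\end{equation}
and that this holds separately for each history of the sum $s$.

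Fix such a history and put $\sigma_x=(-1)^{s_{x-1}}(n_x-n_x')$. This is a constant sign on each time segment where $s_x-s_{x-1}=1$, and it is zero elsewhere. A jump of an inner $s_x$ begins or ends one segment on site $x$ and one on site $x+1$; join these two. The jump is a hop in one of the copies exactly when the two segments have the same sign. So the segments form curves, and pairs of histories with sum $s$ correspond to choices of one sign per curve. The boundary data fix the signs at the ends of open curves. On the right of (\ref{mid}) all these signs are $+$.

Up to a factor depending only on $s$, the weight of a pair is $\exp(\frac V2\sum_x\int\sigma_x\sigma_{x+1}d\tau)$. Its sum over the signs of the closed curves is a polynomial with nonnegative coefficients in the remaining signs. This proves the claim.

Taking $T\to\infty$ with equal final configurations gives (i). Next let $h_0$ and $h_L$ drop by one at times $(t_1,\tau_2)$ in one copy and $(t_2,\tau_1)$ in the other, where $t_1<t_2$ and $\tau_1<\tau_2$. On an infinite time interval we get
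\[
G(\tau_2-t_1)G(\tau_1-t_2)\le G(\tau_1-t_1)G(\tau_2-t_2).
\]
Since $G$ is continuous and positive, (ii) follows.

For (iii), take a configuration $\eta$ of $N-1$ particles with empty sites $x<y$. Write $\eta x$ for $\eta$ with $x$ filled. The pairs $(\eta xy,\eta)$, $(\eta x,\eta y)$, $(\eta y,\eta x)$ have the same $s$, and signs $(+-)$, $(++)$, $(--)$. In a transition $(+-)\to(+-)$ the curve starting at $(x,0)$ must end at $(x,T)$. In a transition $(++)\to(--)$ it must end at $(y,0)$. These transitions therefore use disjoint sets of histories $s$, and their total weight is at most that of $(++)\to(++)$. For the kernel $k$ of $e^{-TH}$ this says
\[
k(\eta xy,\eta xy)\,k(\eta,\eta)\le k(\eta x,\eta x)\,k(\eta y,\eta y)-k(\eta x,\eta y)^2\le e^{-T(E_N+E_N')}.
\]
Let $T\to\infty$.
\end{proof}

The next estimate exploits the concavity of the energy in the random field, in the spirit of \cite{AW}.

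\begin{lemma}\label{gap}
The probability that $g_I<g$, or that $E_N'-E_N<g$ for some $N$, is at most $CL^8g$. This also holds if one $\epsilon_j$ is frozen at $\pm W/2$.
\end{lemma}

\begin{proof}
Let $X=\sum_xw_xn_x$, with $w_j=0$ at the frozen site if there is one. Let $e(t)$ be the lowest level of $H+tX$, in one sector or on Fock space, and put ${\cal E}(t)=2e(0)-e(t)-e(-t)\ge0$. Then ${\cal E}=d(\epsilon)-d(\epsilon+tw)$, where $d=e(0)-e(-t)$ is bounded by $t\sum|w_x|$. The shift changes the density of $\epsilon$ by at most $2t\sum|w_x|/W$ in $L^1$. Hence, by Markov's inequality,
\begin{equation}\label{conc}
\PP\big({\cal E}(t)\ge t/4\big)\le8t\Big(\sum|w_x|\Big)^2\Big/W .
\end{equation}

Suppose $E_N'-E_N<g$. Fix $h_0=0$ and take $X=\sum_xh_x$. Up to a constant, this has $w_x=j-x$ for any chosen $j$. The operator $-\Psi_N^{-1}(H-E_N)\Psi_N$ generates a Markov process with hop rates $\Psi_N(h')/\Psi_N(h)$. By Lemma \ref{two}(i), raising another height can only increase the rate of raising $h_x$ and decrease the rate of lowering it. So the processes from all initial states can be coupled monotonically.

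Let $m^\pm(\tau)$ be the mean of $X$ when starting from the highest and the lowest state. The probability that the processes have not all merged is at most $m^+-m^-$. Applying this to the first nonconstant eigenfunction gives $m^+(\tau)-m^-(\tau)\ge e^{-g\tau}$. Jensen's inequality and the Feynman--Kac formula give
\[
\pm t\int_0^Tm^\pm d\tau\le T[e(0)-e(\mp t)]-\ln\min\Psi_N .
\]
By the eigenvalue equation, one hop changes $\Psi_N$ by a factor at most $CWL$. Thus $-\ln\min\Psi_N\le CL^2\ln(WL)$. Adding the two inequalities at $T=1/g$, we find ${\cal E}(t)\ge t/4$ for $t=CgL^2\ln(WL)$. Now apply (\ref{conc}) and sum over $N$.

It remains to treat the case that another sector has a level within $g\le1$ of the ground state. Take $w_x=1$ at all unfrozen sites. In both states a frozen site has its preferred occupation with probability $1-O(1/W)$, because its two bonds have bounded norm. The two expectations of $X$ therefore differ by at least $1/2$. The variational principle gives ${\cal E}(t)\ge t/2-g$, and (\ref{conc}) applies with $t=4g$.
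\end{proof}

\section*{Complex Bond Couplings}

We need a form of the Kirkwood--Thomas method \cite{KT,Yar} that allows very unequal local gaps. Consider a finite tensor product of finite-dimensional \emph{units} $x$. Each has a normal operator $H_x$ and a normalized vacuum $\Omega_x$ with $H_x\Omega_x=0$. The space $\Omega_x^\perp$ is an orthogonal sum of two invariant subspaces. On the \emph{low} one ${\rm Re}\,H_x\ge\gamma_x>0$, and on the \emph{high} one ${\rm Re}\,H_x\ge\Gamma\ge\gamma_x$. For a set $J$ of units, let $\gamma_J$ and $\bar\gamma_J$ be the least and the largest $\gamma_x$ in $J$. Let $\Pi_J$ project on the states with no high unit in $J$.

Write vectors as $v=\sum_\alpha v_\alpha$, where $\alpha_x\in\{0,{\rm low},{\rm high}\}$, and put $\|v\|_1=\sum\|v_\alpha\|$. Define the product of two components as their tensor product if their excited units are disjoint, and as zero otherwise. This gives a commutative normed algebra with identity $\Omega=\bigotimes\Omega_x$.

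\begin{lemma}\label{kt}
Let $P_J$ act on $J$, with
\begin{equation}\label{ktc}
\|P_J\|\le s_J\Gamma,\qquad\|P_J\Pi_J\|\le s_J\gamma_J,\qquad
\max_x\sum_{J\ni x}10^{3|J|}s_J\,\bar\gamma_J/\gamma_J\le1 .
\end{equation}
Then $H=\sum H_x+\sum P_J$ has an algebraically simple eigenvalue $E$, with no other eigenvalue within $\frac12\min\gamma_x$. Its modulus is at most $\Gamma$ times the number of units. The eigenvector is $e^v$, where $\sum_{\alpha_x\ne0}\|v_\alpha\|\le1$ for each $x$. Both $E$ and $v$ are holomorphic in the $P_J$ and vanish with them.
\end{lemma}

\begin{proof}
Let $e_x(\alpha)=0,\gamma_x,\Gamma$ for the three labels. On vectors without $\Omega$ component use the norm
\[
\|v\|_*=\max_x\gamma_x^{-1}\sum_{\alpha_x\ne0}\sum_ye_y(\alpha)\|v_\alpha\|.
\]
Since $H_0=\sum H_x$ is a derivation, the eigenvalue equation is
\[
v=\Phi(v):=-H_0^{-1}\sum_Je^{-v_J}P_Je^{v_J}.
\]
Here $v_J$ consists of the components excited somewhere in $J$. The $\Omega$ component of the sum is omitted; it equals $E$.

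The seminorm $[w]_J=\sum_\alpha\sum_{y\in J}e_y(\alpha)\|w_\alpha\|$ obeys the Leibniz inequality, and
\[
\|P_Jw\|_1\le3^{|J|}s_J\big(\gamma_J\|w\|_1+[w]_J\big).
\]
Let $\|v\|_*\le1$. Then $\|v_J\|_1\le|J|$ and $[v_J]_J\le|J|\bar\gamma_J$. Put $s'_J=45^{|J|}s_J\bar\gamma_J/\gamma_J$. The term $J$ has $\|\cdot\|_1$-norm at most $s_J'\gamma_J$, which bounds $E$ and the contribution of all $J\ni x$.

If $x\notin J$, split $v_J=v'+v''$, where $v''$ is the part excited at $x$. The part of the term $J$ excited at $x$ is
\[
e^{-v'}\big(P_J(v''e^{v'})-v''P_Je^{v'}\big).
\]
As $\gamma_J\|v''\|_1\le[v'']_J$, its norm is at most $3s_J'[v'']_J$. Summing over $J$ gives
\[
\|\Phi(v)\|_*\le4\max_y\sum_{J\ni y}s_J'<1/4 .
\]
By Cauchy's estimate, $\|\Phi'\|\le1/3$ on the ball of radius $1/4$. So there is a unique fixed point in this ball, and it is holomorphic in the $P_J$.

Finally, $e^{-v}(H-E)e^v$ annihilates $\Omega$ and acts on the quotient by $\Omega$ as $H_0(1-\Phi')$. Since $\|H_0^{-1}\|\le1/\min\gamma_x$, the eigenvalue is simple and isolated as stated.
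\end{proof}

We fix, without any attempt at optimization,
\[
\delta=\tfrac1{100},\quad D=W^{1-\delta},\quad R=W^{1-2\delta},\quad u=W^{\delta/20},\quad A=5000,\quad r_0=10^8 .
\]
A site is \emph{resonant} if $|\epsilon_x|<2D$, which has probability $p=4W^{-\delta}$. On any other site the potential term is $a_xq_x$ plus a constant. Here $a_x\ge D$, and $q_x$ projects on the less favorable occupation.

A \emph{layout} of a chain or ring is a family of disjoint intervals $b$, called \emph{blocks}, with integer radii $r_b\ge r_0$. Sites outside the blocks are \emph{free}. We require:
\begin{itemize}
\item Each block consists of a \emph{core} and a \emph{collar} of $r_b$ sites on either side. A collar is omitted where the core reaches an end of the chain.
\item All resonant sites lie in cores, and $g_b\ge u^{-r_b}$.
\item At least $\max(r_b,r_{b'})$ free sites lie between consecutive blocks $b,b'$. A ring has at least one block.
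\end{itemize}
Let $S$ be the set of bonds that are not inside a block. Put $\gamma_*=\min_bu^{-r_b}$, or $\gamma_*=1$ if there is no block. On a ring, one bond of $S$ carries a real twist.

\begin{lemma}\label{ana}
Given a layout with $L$ sites, keep $\lambda_j=1$ for $j\notin S$. For $\lambda\in[0,1]^S$ the gap is at least $\gamma_*/2$, and the ground-state particle number is constant. The ground-state energy $E$ and, for a chain and real $\omega$, the correlation $\hG(\omega)$ extend holomorphically to the polydisc $|\lambda_j|\le R$, $j\in S$. There
\[
|E|\le CWL,\qquad|\hG(\omega)|\le CWL\gamma_*^{-2}.
\]
\end{lemma}

\begin{proof}
\emph{Dressing.} Let $J$ be an interval that avoids the cores. Lemma \ref{kt}, with single sites as units and $\gamma_x=\Gamma=D$, applies to $J$ whenever all its couplings obey $|\lambda_j|\le cD$. Call the solution $v_J$. It is additive across a bond whose coupling vanishes. Hence $T_J=\partial v_J$ vanishes if any coupling in $J$ does. Since $D/R=u^{20}$, the Schwarz lemma in each coupling gives
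\[
\|T_J\|_1\le4|J|(R/cD)^{|J|-1}\le u^{-19(|J|-1)}\qquad(|J|\ge2),
\]
while $T_J=0$ for $|J|=1$. We regard the $T_J$ as commuting multiplication operators. They conserve the particle number. With $T=\sum_JT_J$, the eigenvalue equations of the intervals between the cores give
\begin{equation}\label{dress}
e^{-T}He^T={\rm const}+H_{\rm cores}+\sum_{x\notin{\rm cores}}a_xq_x+\sum_jK_j .
\end{equation}
The constant is holomorphic and bounded by $CWL$.

For a bond joining a core to a collar, $K_j=e^{-T}B_je^T$, and we put $Q_j=1$. For a bond outside the cores, $K_j=\lambda_j(e^{-T}B_je^T-m_j)$, where $m_j$ is multiplication by the vector $e^{-T}B_je^T\Omega$. In this case let $Q_j$ project on the states with at least one excitation on the bond. In both cases $K_j=K_jQ_j$.

Write $K_j=\sum_{\ell\ge0}K_{j\ell}$, where the partial sum up to $\ell$ is obtained by keeping only the $T_J$ with $|J|\le\ell+1$. Only those $J$ that meet the bond contribute. So $K_{j\ell}=K_{j\ell}Q_j$ acts within distance $\ell$ of the bond. It is bounded by $C|\lambda_j|u^{-18\ell}$, both in operator norm and in the norm summed over sets of excited sites.

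\emph{Low states of a block.} A superscript $0$ will mean that all couplings in $S$ vanish. Put $\Gamma=D/4$. Let $\Pi_b$ project on the levels of the block $b$ less than $\Gamma$ above its ground state, and let $T^0_b$ be the part of $T^0$ in its collars. Decompose $Y=e^{-T_b^0}\Pi_b$ into components $Y_X$, where $X$ is the set of excited collar sites. Applied to the block, (\ref{dress}) gives
\[
\Big(H_{\rm core}+\sum_{x\in X}a_x\Big)Y_X-Y_XH_{\rm low}=-\Big(\sum_jK_j^0Y\Big)_X .
\]
Here $H_{\rm low}$ is the block Hamiltonian on the range of $\Pi_b$, minus the ground-state energy of the collars. By the variational principle, $H_{\rm low}\le\inf H_{\rm core}+C+D/4$. For $X\ne\emptyset$ the two Hermitian operators on the left therefore have ordered spectra at distance at least $D|X|/2$. So the left side has norm at least $\frac12D|X|\,\|Y_X\|$.

Let $d(X)$ be the largest distance from the core of a site in $X$, with $d(\emptyset)=0$. At most $2|X|+2$ of the $K_j^0$ act on a component $X$, and $K^0_{j\ell}$ raises $d$ by at most $\ell+1$. Hence
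\[
\frac D2\sum_X|X|u^{10d(X)}\|Y_X\|\le Cu^{10}\sum_X(|X|+1)u^{10d(X)}\|Y_X\| .
\]
As $u^{10}\ll D$ and $\|Y_\emptyset\|\le1$, we obtain
\begin{equation}\label{low}
\sum_{X\ne\emptyset}u^{10d(X)}\|Y_X\|\le1 .
\end{equation}

\emph{Coupling the blocks.} Subtracting from (\ref{dress}) its value at zero couplings, we see that $H$ is similar to
\[
{\rm const}+H^0+\sum_{j,\ell}P_{j\ell},\qquad P_{j\ell}=e^{T^0}(K_{j\ell}-K^0_{j\ell})e^{-T^0}.
\]
Now take the blocks and the free sites as units, with their ground states as vacua. Excitations of energy at least $\Gamma$ are high. Put $\gamma_x=\min(1,\min_bu^{{\rm dist}(x,b)-r_b})$, with distance counted in units. Then $\gamma_b=u^{-r_b}$, and neighboring values differ by a factor at most $u$.

The term $P_{j\ell}$ acts on a set $J$ of at most $2\ell+2$ consecutive units. Conjugation by $e^{T^0}$ costs at most $C^{\ell+1}$, so
\[
\|P_{j\ell}\|\le CRu^{-17\ell}\le C\Gamma u^{-20-17\ell}.
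\]
If both sites of the bond $j$ are free, then $P_{j\ell}\Pi_J=0$. Otherwise they are at distances $d$ and $d+1$ from a core, where $0\le d\le r=r_b$. The term vanishes unless it involves a coupling in $S$, which requires $d+\ell\ge r$. Using (\ref{low}), $\|e^{T_b^0}\|\le e^{2r}\le u^r$ and $R\le u^r$, we get
\[
\|P_{j\ell}\Pi_J\|\le Cu^{2r-10d-17\ell}\le Cu^{-3r-12\ell}\le Cu^{-20-11\ell}\gamma_J .
\]
For each $\ell$, at most $C(\ell+1)$ nonzero terms touch a given unit. Thus (\ref{ktc}) holds with $s=Cu^{-20-11\ell}$, and the sum in it tends to zero as $W\to\infty$.

For real couplings, the eigenvalue given by Lemma \ref{kt} is simple, continuous, and lowest at $\lambda=0$. It therefore stays lowest, and its particle number is constant.

To obtain $\hG$, add $-i\omega\sum n_x-zb_1^\dagger-z'b_L$ to $H$. The first term commutes with $T$ and $T^0$, and changes only the imaginary parts of the normal operators $H_x$. The conjugated sources split as above into terms on at most $\ell+1$ units, of norm $C(|z|+|z'|)u^{-17\ell}$. So (\ref{ktc}) persists for $|z|,|z'|\le c\gamma_*$. For real couplings, second-order perturbation theory gives $\hG(\omega)=-\partial_z\partial_{z'}E$ at $z=z'=0$. Cauchy's estimate completes the proof.
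\end{proof}

\begin{lemma}\label{lay}
For fixed $\mu$, every chain $I$ almost surely has a layout with the following property. If $J\subset I$ is a given interval with $|J|\ge n_0$, the blocks cover at most $\delta|J|$ of its sites, except with probability $(W|J|)^{-A}$. Here $n_0$ does not depend on $W$.
\end{lemma}

\begin{proof}
A \emph{run} is a maximal interval of nonresonant sites in $I$. For $r\ge r_0$, remove all runs of length at least $3r$, and call the remaining components $r$-cores. Adding collars of length $r$ gives $r$-blocks. Each $r$-core lies in one $(r+1)$-core, its parent.

Mark all $r_0$-cores. Also mark the parent of every $r$-core whose block has a gap below $u^{-r}$. As $g_I>0$ almost surely, finitely many cores are marked. Keep the marked cores that have no marked ancestor. They are disjoint and cover the resonant sites. They satisfy the gap condition, since their parents are unmarked. Two consecutive ones, of levels $r$ and $r'$, are separated by a run of length at least $3\max(r,r')$. So we have a layout.

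Sites of $r_0$-blocks are within $3r_0$ of a resonant site. The probability that they cover $\delta|J|/2$ sites of $J$ is thus at most $4^{|J|}p^{c|J|}$, which is small enough when $n_0$ is large.

For $r>r_0$ put $\ell_r=W^{r/r_0}$, so that $u^r=\ell_r^{10A}$. Suppose $x$ lies in a marked $r$-block. Then within distance $3\ell_r$ of $x$ there is either an interval of length $\lceil\ell_r\rceil$ without $3r$ consecutive nonresonant sites, or an interval with a gap below $u^{1-r}$. By Lemma \ref{gap}, this local event has probability at most
\[
7\ell_r\exp\big(-(1-p)^{3r}\lfloor\ell_r/3r\rfloor\big)+C\ell_r^{10}u^{1-r}\le\ell_r^{-5A}.
\]
A union bound excludes these events for all $x\in J$ and all $\ell_r\ge|J|^{1/2}$, at a cost $C|J|\max(W,|J|^{1/2})^{-5A}$. Smaller levels exist only if $|J|\ge W^2$. The union of their events at a site has probability below $\delta/4$ and range of dependence $6|J|^{1/2}$. By Hoeffding's inequality it occurs at fewer than $\delta|J|/2$ sites, except with probability $e^{-c|J|^{1/2}}$.
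\end{proof}

From now on, every chain carries the layout just constructed.

\section*{The End-to-End Correlation}

\begin{lemma}\label{lower}
For a chain of $L$ sites with $g_I>0$,
\begin{equation}\label{crude}
\ln(g_I/2)\le F_I\le L\ln(CWL).
\end{equation}
Moreover $F_I\le(1+\delta)L\ln W$, except with probability $(WL)^{-A}$.
\end{lemma}

\begin{proof}
The lower bound follows from $G(\tau)\le e^{-g_I|\tau|}$. For the upper bounds, start from
\[
\hG(0)\ge W\int_0^{1/W}\!\!\int_0^{1/W}G(\tau_L-\tau_0)\,d\tau_0\,d\tau_L .
\]
Keep only the histories on $[0,1/W]$ in which every height $h_x$ jumps exactly once, downward, at a time $\tau_x$. They begin and end in the same configuration $\eta$, and have weight at least $e^{-CL}\Psi(\eta)^2$, where $\Psi$ is the ground state. The only constraints are $\tau_{x-1}<\tau_x$ on empty sites and $\tau_{x-1}>\tau_x$ on occupied ones.

Let $m_i$ be the lengths of the maximal constant strings in $\eta$. Place the local maxima of $\tau_x$ in the last third of the time window, the local minima in the first, and the rest in the middle. This shows that the allowed volume is at least $(3W)^{-L-1}/\prod m_i!$. Since $\prod m_i!\le L^L$, (\ref{crude}) follows. Using $\ln m!\le m(m+1)/2$ and Jensen's inequality, we also get
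\begin{equation}\label{strings}
F_I\le L\ln(CW)+\sum_{J\subset I}\pi_J ,
\end{equation}
where $\pi_J$ is the $\Psi^2$-probability that $\eta$ is constant on the interval $J$.

Let $X$ be a set of nonresonant even sites, and put $p_X=\langle\prod_Xq_x\rangle$. Let $O$ remove one excitation from each site of $X$. Then
\[
0\le\langle O^\dagger[H,O]\rangle\le-D|X|p_X+C\sum_{x\in X}(p_Xp_{X\setminus x})^{1/2}.
\]
By induction $p_X\le2^{-|X|}$. So $\pi_J\le2^{-k_+}+2^{-k_-}$, where $k_\pm$ counts the nonresonant even sites of $J$ with $\pm\epsilon_x>0$. This bound depends only on the disorder in $J$, and its mean is at most $Ce^{-c|J|}$.

Use Markov's inequality for $|J|>L^{1/10}$ and Hoeffding's for the shorter intervals. The sum in (\ref{strings}) is then at most $CL$, except with probability $Ce^{-cL^{1/10}}$. This proves the last claim for $L\ge W^{\delta/2}$. For smaller $L$ it follows from (\ref{crude}).
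\end{proof}

Together with Lemma \ref{gap}, the bounds (\ref{crude}) give
\begin{equation}\label{mom}
\|F_I\|_q\le C_qL\ln(WL),
\end{equation}
also when one site is frozen. Call $I$ \emph{good} if its blocks cover at most $\delta L$ sites and $F_I\le(1+\delta)L\ln W$. The next lemma is the central step.

\begin{lemma}\label{cross}
Let $L=|J|\ge n_0+2$, with $n_0$ large. If the four intervals that define $\partial F_J$ are good, then $|\partial F_J|\le W^{-L/2}$ and $\partial N_J=0$.
\end{lemma}

\begin{proof}
Write $J=[a,b]$. At least $(1-5\delta)L$ bonds belong to all four sets $S$. Vary their couplings, and consider at $\omega=0$
\[
{\cal D}=\hG_{[a,b]}\hG_{[a+1,b-1]}-\hG_{[a+1,b]}\hG_{[a,b-1]} .
\]
All radii are at most $L$, so Lemma \ref{ana} gives $|{\cal D}|\le W^{\delta L}$ on the polydisc.

Let $j$ be one of these bonds. For real couplings in $[0,1]$, first-order perturbation theory gives, in each of the four chains,
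\[
\hG_{[a',b']}=\lambda_j\,\hG_{[a',j]}\,\hG_{[j+1,b']}+O(\lambda_j^2).
\]
The terms of order $\lambda_j^2$ in ${\cal D}$ cancel. Thus ${\cal D}$ is divisible by every $\lambda_j^3$, and the Schwarz lemma yields, at $\lambda=1$,
\[
|{\cal D}|\le W^{\delta L}R^{-3(1-5\delta)L}\le W^{-2.7L}.
\]
Each of the two products in ${\cal D}$ is at least $W^{-2.02L}$, and the logarithm of their ratio is $-\partial F_J$. This proves the first claim. For the second, set one of the couplings to zero. The four particle numbers do not change, and they become additive across that bond.
\end{proof}

Now let $\mu=0$, and write $F_k=F_{[1,k]}$. Lemmas \ref{lay}--\ref{cross} and (\ref{mom}) imply
\begin{equation}\label{tail}
\|\partial F_k\|_2\le(Wk)^{-3}\qquad(k\ge n_0+2).
\end{equation}
Define $1/\xi=\sum_{k\ge1}\EE\,\partial F_k$, so that $\EE F_M=M/\xi+O(1)$.

In $F_M=\sum_J\partial F_J$, the terms with $|J|\le m$ obey the central limit theorem for $m$-dependent variables \cite{HR}. The terms with $|J|=k$ have a total standard deviation of at most $\sqrt{2kM}\,\|\partial F_k\|_2$. By (\ref{tail}) we may let $m\to\infty$, and obtain
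\begin{equation}\label{openclt}
\frac{F_M-M/\xi}{\sqrt M}\longrightarrow{\cal N}(0,\sigma^2),\qquad
|\sigma-1|\le\sum_{k\ge2}\sqrt{2k}\,\|\partial F_k\|_2 .
\end{equation}
We have used that $\partial F_1=\ln|\epsilon_1|$ has variance one.

\begin{lemma}\label{pert}
For fixed $k$ and $W\to\infty$, $\ \|F_k-\sum_x\ln|\epsilon_x|\,\|_2\to0$ and
\[
\EE F_k=k\Big(\ln\frac W2-1\Big)-(k-1)\,2\ln2\,\frac VW+o(1/W).
\]
\end{lemma}

\begin{proof}
Put $a_x=|\epsilon_x|$, $a=\min a_x$, $t=W^{1/8k}$ and $t'=W^{1-1/4k}$. Constants may now depend on $k$. We expand in a common coupling $\lambda$ and distinguish three cases.

\emph{Case 1: $a\ge t$.} Here $\hG(0)$ is holomorphic and bounded for $|\lambda|\le ca$. Its Taylor series can therefore be stopped at a fixed order, with error $O(W^{-k-2})$. Up to a sign, $G$ is the fermionic Green function, so each order is a finite sum of connected Feynman diagrams. A propagator on site $x$ is bounded by $1$, and its modulus has integral $1/a_x$. Every spanning tree joins the two ends of the chain, and hence contains a propagator on every site. So a diagram with $m$ vertices is $O(a^{k-1-m}\prod a_x^{-1})$.

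The order $m=k-1$ equals $\prod a_x^{-1}$. The order $m=k$ has one interaction vertex and factorizes across all other bonds. It can thus be read off from two sites, where to first order in the hopping
\[
\hG(0)=\frac1{(a_1-V/2)(a_2-V/2)}\quad{\rm or}\quad
\frac{1+V/(a_1+a_2)}{(a_1+V/2)(a_2+V/2)},
\]
for equal or opposite signs of $\epsilon_1,\epsilon_2$. Consequently
\[
F_k=\sum_x\ln a_x-V\sum_{x<k}\Big[\frac{{\bf1}(\epsilon_x\epsilon_{x+1}<0)}{a_x+a_{x+1}}
+\frac{{\rm sgn}(\epsilon_x\epsilon_{x+1})}2\Big(\frac1{a_x}+\frac1{a_{x+1}}\Big)\Big]+O(a^{-2}).
\]
On the set $a\ge t$, the second term in the bracket averages to zero and the error to $O(1/tW)$. The first term averages to $(2\ln2+o(1))/W$, since $\int_0^1\!\int_0^1dy\,dz/(y+z)=2\ln2$.

\emph{Case 2: one $a_i<t$, and all others are at least $t'$.} The two lowest states, with site $i$ empty or occupied, lie in different sectors. All other levels are higher by at least $t'/2$. Let $e$ be the energy of the occupied state minus that of the empty one. By the Hellmann--Feynman formula, $e=(\epsilon_i-s)(1+O(1/t'))$, where $s=O(1)$ is independent of $\epsilon_i$.

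Write $\hG(0)=\rho/|e|+\rho'$, where $\rho'$ comes from the higher levels. Whichever of the two states is lowest, $\rho$ and $t'\rho'$ continue to bounded holomorphic functions on $|\lambda|\le ct'$. Both vanish to order $k-1$, because a particle must cross every bond. So $\rho'=O(t'^{-k})$, and $\rho$ differs from its leading coefficient by $O(t'^{-k})$. The leading coefficient of $\hG(0)$ is $\prod a_x^{-1}$, so that of $\rho$ is $\prod_{x\ne i}a_x^{-1}+O(t\,t'^{-k})$. Hence
\[
F_k=\sum_x\ln a_x+\ln|1-s/\epsilon_i|+O(W^{-1/2}).
\]
The middle term has integral $O(1/t)$ over $|\epsilon_i|<t$. This case therefore contributes $o(1/W)$ to $\EE(F_k-\sum\ln a_x)$.

\emph{Case 3: all other samples.} Their probability is $O(W^{-1-1/8k})$. By (\ref{mom}) and H\"older's inequality with large $q$, they contribute $o(1/W)$.

Since $\EE\ln a_x=\ln(W/2)-1$, the formula for the mean follows. The $L^2$ statement follows from Case 1 and (\ref{mom}).
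\end{proof}

We have $\sum_{k\le m}\EE\,\partial F_k=\EE F_m-\EE F_{m-1}$. Taking $m=n_0+2$ and using (\ref{tail}), (\ref{openclt}) and Lemma \ref{pert}, we obtain both statements in (\ref{xi}). In particular $\xi$ and $\sigma$ are positive and finite for large $W$.

\section*{Phase Sensitivity}

To prove (\ref{clt}), it remains to show that $\ln\DE=-F_M+o(\sqrt M)$ in probability. Fix $W$ and let $M\to\infty$. Put $n=\lfloor M^{1/250}\rfloor$, and call the multiples of $M^{-15}$ in $[-1,1]$ \emph{grid points}. Every arc of the ring, up to the full length $M$, is regarded as an open chain.

By Lemmas \ref{gap}, \ref{lay} and \ref{lower} and a union bound, the following hold with probability tending to one, for all arcs $I$ and all grid points $\mu$:
\begin{itemize}
\item $g_I\ge M^{-30}$, and $E_N'-E_N\ge M^{-11}$ in every sector.
\item If $|I|\ge n/2$, then $I$ is good, and its blocks cover at most a fraction $\delta$ of every subinterval of length at least $n/2$.
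\end{itemize}
We work on this event. For $|J|>n$, Lemma \ref{cross} applies. For $|J|\le n$, (\ref{crude}) gives $|\partial F_J|\le n^2$. So $F$ is additive under a cut, up to $O(n^4)$.

By construction all radii are at most $r_*=\lceil30\ln M/\ln u\rceil+1$, and $\gamma_*\ge M^{-31}$. The middle bond of $8r_*$ consecutive nonresonant sites therefore belongs to $S$. Since $W$ is large, $(1-p)^{16r_*}\ge1/n$.

\paragraph{Position of the Fermi level.}
Let $\mu_1$ be the grid point nearest to $n^4M^{-1/2}$. We claim that, with probability tending to one, every arc $I$ of length $M$ satisfies
\begin{equation}\label{fermi}
N_I(-\mu_1)<M/2<N_I(\mu_1).
\end{equation}
By Lemma \ref{cross}, $N_I(0)=\sum_{|J|\le n}\partial N_J$. Grouping the terms by their right endpoint gives $M$ variables bounded by $n$, with range of dependence $n$. Each has mean $1/2$ by particle-hole symmetry. Hence $|N_I(0)-M/2|\le n^2\sqrt M$, except with probability $e^{-cn}$.

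Now consider a short chain of $8r_*+1$ sites, all nonresonant except possibly the central one. When the central potential is $W/4$, let the ground state at $\mu=0$ have $N_0$ particles. The function $\min_{N>N_0}E_N-\min_{N\le N_0}E_N$ is $1$-Lipschitz in the central potential. By Lemma \ref{ana} it is negative at $-W/4$ and at least $1/2$ at $W/4$. So it lies in $(0,\mu_1)$ with probability at least $\mu_1/W$. In that case the short chain gains a particle when $\mu$ goes from $0$ to $\mu_1$.

Divide $I$ into slots of $16r_*+1$ sites. Call a slot successful if its noncentral sites are nonresonant and its central $8r_*+1$ sites, as an isolated chain, gain a particle. These are independent events of probability at least $\mu_1/nW$. By Chernoff's bound there are more than $n^2\sqrt M$ successes, except with probability $o(1/M)$.

The bonds that bound the successful short chains lie in $S$. By Lemma \ref{ana}, cutting them changes neither $N_I(0)$ nor $N_I(\mu_1)$. The particle number of every piece is nondecreasing in $\mu$, so $N_I(\mu_1)>M/2$. The other half of (\ref{fermi}) follows by symmetry.

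\paragraph{Dependence on the Fermi level.}
Next we claim that, with probability tending to one,
\begin{equation}\label{equi}
|F_I(\mu)-F_M(0)|\le M^{0.49}
\end{equation}
for all arcs of length $M$ and all grid points $|\mu|\le\mu_1$. Up to $O(n^4)$, $F_I(\mu)$ equals the sum of $\partial F_J$ over all arcs of the ring with $|J|\le n$, which is
\[
\Sigma(\mu)=\sum_{x=1}^M\big(F_{[x+1,x+n]}(\mu)-F_{[x+1,x+n-1]}(\mu)\big).
\]
We estimate $\Sigma$ under the unconditioned law of the disorder.

Let $|J|\le n$, and let $|\mu|\le\mu_1$ be arbitrary. If $g_J(0)\ge\sqrt{\mu_1}$, the ground states at $0$ and $\mu$ coincide, and $G_J(\tau)$ is merely multiplied by $e^{\mu\tau}$. By (\ref{crude}), times $|\tau|>n^2/\sqrt{\mu_1}$ contribute a fraction at most $e^{-n^2/4}$ of $\hG_J(0)$. Thus $|F_J(\mu)-F_J(0)|\le2n^2\sqrt{\mu_1}$. Treating the remaining samples by Lemma \ref{gap} and (\ref{mom}), we get
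\begin{equation}\label{hold}
\|F_J(\mu)-F_J(0)\|_2\le n^5\mu_1^{1/8},
\end{equation}
also when one site is frozen.

A change of $\mu$ is a shift of the cube over which the disorder is integrated. Hence $\EE F_J(\mu)$ is absolutely continuous, with derivative
\[
\frac1W\sum_{j\in J}\Big(\EE\big[F_J(\mu)\,\big|\,\epsilon_j=-\tfrac W2\big]-\EE\big[F_J(\mu)\,\big|\,\epsilon_j=\tfrac W2\big]\Big).
\]
This expression vanishes at $\mu=0$ by particle-hole symmetry. By (\ref{hold}), the mean of $\Sigma(\mu)-\Sigma(0)$ is therefore $O(Mn^6\mu_1^{9/8})=O(n^{11}M^{7/16})$. By Rosenthal's inequality, (\ref{mom}) and (\ref{hold}), its fluctuation has $L^q$ norm at most
\[
C_q\,n\big(\sqrt M\,n^5\mu_1^{1/8}+M^{1/q}n^2\big)\le C_q\,n^7M^{7/16}\qquad(q\ge3).
\]
For large $q$, Markov's inequality and a union bound over the grid prove (\ref{equi}).

\paragraph{Equal times.}
With probability tending to one, the ring contains a resonant site and also $8r_*$ consecutive nonresonant sites. Label the middle bond of the latter by $0$, and let $I$ be the chain obtained by cutting it.

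For $N=M/2$ put $\mu_+=E_{N+1}-E_N$ and $\mu_-=E_N-E_{N-1}$, using the levels of $I$ at $\mu=0$. By Lemma \ref{two}(iii), $E_N$ is convex in $N$ and $\mu_+-\mu_-\ge M^{-11}$. So the ground state is half filled for $\mu_-<\mu<\mu_+$. By (\ref{fermi}), this interval lies in $[-\mu_1,\mu_1]$.

Let $G^0(\tau)$ be the correlation in $\Psi_N$ at $\mu=0$. It is log-concave. The overlaps with $\Psi_{N\pm1}$ are positive, so $\ln G^0$ has asymptotic slopes $-\mu_\pm$ as $\tau\to\pm\infty$. Hence some $\mu_*\in[\mu_-,\mu_+]$ satisfies $e^{\mu_*\tau}G^0(\tau)\le G^0(0)$ for all $\tau$.

Suppose $\mu_*$ lies in the upper half of the interval; the other case is symmetric. Choose a grid point $\mu$ with $M^{-15}\le\mu_*-\mu\le2M^{-15}$. At this $\mu$,
\[
G_I(\tau)\le
\begin{cases}
G_I(0)\,e^{-\tau M^{-15}},&\tau\ge0,\\
e^2\,G_I(0),&-M^{15}\le\tau<0,\\
e^{-|\tau|M^{-11}/3},&\tau<-M^{15}.
\end{cases}
\]
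By (\ref{crude}) the last range is negligible in $\hG_I(0)$. Therefore
\begin{equation}\label{eqt}
G_I(0)\ge M^{-16}e^{-F_I}.
\end{equation}
We keep this $\mu$ for the rest of the proof.

\paragraph{Closing the ring: upper bound.}
The layout of $I$ is also a layout of the ring, with $0\in S$. By Lemma \ref{ana}, the ground state of the ring is half filled for every real twist and all $\lambda\in[0,1]^S$. Expand its energy as $-\sum_w\alpha_w(\lambda)e^{iw\vartheta}$, where $\alpha_{-w}=\alpha_w$.

A gauge transformation moves the twist to any bond $j\in S$. The term of order $k$ in $\lambda_j$ is then a trigonometric polynomial of degree at most $k$. So $\alpha_w$ is divisible by every $\lambda_j^{|w|}$. Since $|S|\ge(1-\delta)M$, the Schwarz lemma gives, for $\lambda\in[0,1]^S$,
\begin{equation}\label{harm}
|\alpha_w|\le W^{-0.95|w|M}\quad(w\ne0),\qquad\DE=4\alpha_1+O(W^{-2M}).
\end{equation}
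The function $f=\alpha_1/\prod_{j\in S}\lambda_j$ is holomorphic on the polydisc and bounded there by $CWMR^{-|S|}$. Write $f(z)$ for its value when $\lambda_0=z$ and all other couplings equal $1$. First-order perturbation theory gives $f(0)=G_I(0)$. We show that
\begin{equation}\label{up}
|f(z)|\le e^{-F_I+O(n^4)}\qquad(|z|\le6).
\end{equation}

Let $d_j$ denote the value at $\lambda_j=1$ minus the value at $\lambda_j=0$. By the Schwarz lemma, each $d_j$ improves a bound on the polydisc by a factor $2/R$. Go through the bonds of $S$ in $(0,M/4]$ in increasing order. At each one, split the current term into its value at $\lambda_j=0$, which is set aside, and its difference $d_j$, which is split further. Then do the same for every resulting term on the left of the bond $0$.

At most $M$ terms carry differences at all bonds of $S$ in a quarter of the ring. Each of them is bounded by
\[
CWMR^{-|S|}(2/R)^{(1-2\delta)M/4}\le W^{-1.1M}.
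\]
Their sum is negligible, because $e^{-F_I}\ge W^{-1.01M}$.

In every other term, two couplings $\lambda_x,\lambda_y$ with $x<0<y$ vanish. They cut the ring into an arc $K$ containing the bond $0$ and a complementary arc $K'$ with $|K'|\ge M/2$. Let $k$ be the number of bonds of $S$ inside $K$. All of these except $0$ carry a difference, and all couplings inside $K'$ equal $1$. Second-order perturbation theory in $\lambda_x,\lambda_y$ gives
\begin{equation}\label{glue}
f\big|_{\lambda_x=\lambda_y=0}=\int\frac{d\omega}{2\pi}\,\frac{\hG_K(\omega)}{\prod_{j\in S,\;j\subset K}\lambda_j}\;\hG_{K'}(\omega).
\end{equation}
The layout restricts to $K$, and $\hG_K$ vanishes when any of its couplings does. By Lemma \ref{ana}, the first factor is thus holomorphic and at most $M^{64}R^{-k}$ on the polydisc.

For the second factor we have $\int|\hG_{K'}|\,d\omega\le M^4e^{-F_{K'}}$. Indeed, $|\hG_{K'}(\omega)|\le\hG_{K'}(0)$ handles $|\omega|\le M^3$. For larger $|\omega|$, expand in $1/\omega$. The coefficients are expectations of $[b_{\rm last},({\rm ad}H)^mb^\dagger_{\rm first}]$. They vanish for $m<|K'|-1$ and are bounded by $2(CWM)^m$, so this range is negligible by (\ref{crude}). In particular, (\ref{glue}) extends to complex couplings in $K$.

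The chain $I$ consists of $K'$ and the two parts of $K$. Additivity and goodness give
\[
F_{K'}\ge F_I-(1+\delta)|K|\ln W-O(n^4).
\]
Also $k\ge(1-\delta)|K|-2n$. The term in question is therefore at most
\[
M^{68}R^{-k}(2/R)^{k-1}e^{-F_{K'}}\le e^{-F_I+O(n^4)}.
\]
There are fewer than $M^2$ such terms, and (\ref{up}) follows. With (\ref{harm}), we have $\ln\DE\le-F_I+O(n^4)$.

\paragraph{Closing the ring: lower bound.}
We use the minimum modulus theorem \cite[Ch.~I, Thm.~11]{Levin}. Let $\varphi$ be holomorphic for $|z|\le2e$, with $\varphi(0)=1$, and let $0<\eta\le3e/2$. Then
\[
\ln|\varphi(z)|\ge-\Big(2+\ln\frac{3e}{2\eta}\Big)\ln\max_{|z'|\le2e}|\varphi(z')|
\]
for $|z|\le1$, outside discs whose radii sum to at most $4\eta$.

Take $\varphi=f/f(0)$, $\beta=M^{40}$ and $\eta=1/(10\beta)$. By (\ref{eqt}) and (\ref{up}), there is $z\in[1-1/\beta,1]$ with $|f(z)|\ge e^{-F_I-n^5}$. Let $\DE(z)$ be the phase sensitivity at $\lambda_0=z$. It is nonnegative by the Perron--Frobenius theorem, so (\ref{harm}) gives $\DE(z)\ge e^{-F_I-n^5}$.

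To pass to $z=1$, let ${\cal Z}_\vartheta(z)={\rm Tr}\,e^{-\beta H}$. The difference ${\cal Z}_0-{\cal Z}_\pi$ is twice the weight of the histories with odd winding number. Raising $\lambda_0$ from $z$ to $1$ increases the hopping amplitude, and changes the diagonal weight of each history by at most a bounded factor. It also changes ${\cal Z}_0$ by at most a bounded factor, since $\beta(1-z)\|B_0\|\le C$. Thus
\[
1-{\cal Z}_\pi(1)/{\cal Z}_0(1)\ge c\,\big[1-{\cal Z}_\pi(z)/{\cal Z}_0(z)\big].
\]
The gap is at least $M^{-32}$, so ${\cal Z}_\pi/{\cal Z}_0=e^{-\beta\DE}+O(e^{-M^2})$. Moreover $\beta\DE\to0$ by (\ref{harm}). It follows that $\DE\ge c\,\DE(z)-O(e^{-M^2})$.

Altogether, $\ln\DE=-F_I(\mu)+O(n^5)$ with probability tending to one. Combined with (\ref{equi}) and (\ref{openclt}), this proves the theorem.\qed

\section*{Conclusions}

The log-normal law observed in \cite{SE} holds as a limit theorem for the half-filled repulsive ring at strong disorder. By (\ref{harm}), higher harmonics of $E(\phi)$ are exponentially smaller than the first. The same law, with the same $\xi$ and $\sigma$, therefore holds for the stiffness $|E''(0)|$ and for the amplitude of the persistent current.

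Equation (\ref{xi}) shows that every fixed repulsion increases the localization length once the disorder is strong enough. This establishes, in that limit, the effect seen numerically in \cite{SJWP,WSJP}. Lemma \ref{pert} identifies its origin: exchange enhances the hopping between an occupied and an empty site, while the Hartree shifts average out at this order.

Our threshold $W_0$ is very large, and the theorem does not cover the value $W=2$ simulated in \cite{SE}. Nor does it cover attractive interactions, for which the proof of Lemma \ref{two} fails. That lemma is the only place where the sign of $V$ enters.

\end{document}
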